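\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.2in,8.5in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Critical points and colorings]{Critical points in knot cobordisms: a proof by colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston bounded the number of local minima of a knot cobordism from below, in terms of its genus and the eigenspaces in the homology of the cyclic branched covers of its two ends. We give a short proof by coloring the cross-sections of the cobordism. The dimension of the space of colorings rises by one at a minimum, falls by one at a maximum, and changes by at most one at a saddle. The argument works over every field and also gives the corresponding bounds from the Alexander module.
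\end{abstract}

\maketitle

\section{Introduction}

Given oriented knots $K_1$ and $K_0$ in $S^3$, a \emph{cobordism from $K_1$ to $K_0$} is a smooth, compact, connected, oriented surface $\Sigma\subset S^3\times[0,1]$ with boundary $(K_1\times\{1\})\sqcup -(K_0\times\{0\})$, on which the projection to $[0,1]$ is a Morse function. Write $g(\Sigma)$ for its genus and $c_0(\Sigma)$, $c_1(\Sigma)$, $c_2(\Sigma)$ for its numbers of minima, saddles, and maxima. The main theorem of Livingston's paper~\cite{Liv} is a lower bound for $c_0(\Sigma)$ that comes from cyclic branched covers. Our goal is to give an elementary proof of it.

The bound extends work of Nakanishi and Nakagawa~\cite{NN} on ribbon knots, and Borodzik and Tru\"ol~\cite{BT} have used it to obstruct complex cobordisms between quasipositive knots. The only earlier proof that we know is the original one. It decomposes the complement of $\Sigma$ into handles, lifts them to a cyclic cover, and splits the resulting chain complex into eigenspaces. Exact sequences then estimate the homology of this four-manifold from each of its two ends, and a transfer argument deals with the eigenvalue $1$.

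\medskip

\noindent{\bf Summary of results.} Let $M_n(K)$ be the $n$--fold cyclic branched cover of $K$. For an element $\zeta$ of a field $\F$, let $\beta_1^\zeta(M_n(K),\F)$ be the dimension of the $\zeta$--eigenspace of the deck transformation on $H_1(M_n(K),\F)$.

\smallskip

\noindent{\bf Theorem~\ref{thm:main}.} {\it Let $\Sigma$ be a cobordism from $K_1$ to $K_0$. For every $n\ge1$, every field $\F$, and every $\zeta\in\F$ with $\zeta^n=1$,
\[
c_0(\Sigma)\ge\frac{\beta_1^\zeta(M_n(K_1),\F)-\beta_1^\zeta(M_n(K_0),\F)}{2}-g(\Sigma).
\]}

\noindent Livingston's statement~\cite[Theorem 5.1]{Liv} is the case in which $\F$ is finite, of order congruent to $1$ modulo $n$.

The proof rests on one observation. Since $c_1=c_0+c_2+2g$, the theorem says that $\beta_1^\zeta$ grows by at most $c_0+c_1-c_2$ between $K_0$ and $K_1$, and this can be checked one critical point at a time. For $\zeta\neq 1$, the number $\beta_1^\zeta+1$ is the dimension of a space of colorings of a diagram. A minimum adds a free color and a maximum removes one. A coloring passes through a saddle whenever the two strands there have the same color, which is a single linear condition.

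We therefore need no handle decomposition or covering space in dimension four, and no chain complexes, exact sequences, or transfer maps. The topological input consists of the Wirtinger presentation, the fundamental group of a branched cover, and the description of a cobordism by its cross-sections. In Section~\ref{sec:alex} the same argument gives the Alexander module bounds of~\cite[Theorems 6.2 and 6.3]{Liv}. We do not treat the metacyclic examples of that paper.

The ingredients are classical; what we add is that they suffice for the theorem. The relation between colorings, affine representations, and Alexander invariants goes back to Fox~\cite{Fox62,Fox70}, Burde~\cite{Bur}, and de Rham~\cite{dR}; see also Inoue~\cite{Ino}. Our treatment of a saddle is a step in Przytycki's comparison of the $3$--colorings of diagrams that differ in a disk~\cite[Section 1]{Prz}. Following a nullity through the cross-sections of a surface is the method of Murasugi~\cite{Mur} and Tristram~\cite{Tri}. Estimates for the effect of band moves on the homology of branched covers, without separating the eigenvalues, appear in~\cite[Theorem 4]{HNT} and~\cite[Lemma 5.1]{AK}. We prove the two lemmas that we need directly.

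\section{The space $\Col_\zeta(D)$}\label{sec:col}

In this section we define colorings and examine three local changes of a diagram. Fix a field $\F$ and a nonzero element $\zeta\in\F$.

\subsection{The definition of $\Col_\zeta(D)$}

Let $D$ be an oriented link diagram. Its \emph{arcs} are the pieces into which it is broken by the undercrossings; a component with no undercrossing counts as one arc. At a given crossing, write $a$ for the overarc, $b$ for the underarc to the left of $a$, and $c$ for the underarc to its right.

\begin{definition}
A \emph{coloring} of $D$ is a function $x$ from the set of arcs to $\F$ such that, at every crossing,
\begin{equation}\label{eq:col}
x(a)+\zeta\, x(b)=x(c)+\zeta\, x(a).
\end{equation}
The colorings form a vector space $\Col_\zeta(D)$, which contains the constant functions. We denote its dimension by $\nu(D)$.
\end{definition}

\subsection{Births, deaths, and saddles}

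A \emph{birth} adds to a diagram a disjoint circle with no crossings, and a \emph{death} removes such a circle. A \emph{saddle} takes place in a disk that meets the diagram in two disjoint strands with no crossings. It replaces the picture $)($ by the picture $\asymp$, and leaves the diagram and its orientation unchanged outside the disk.

\begin{lemma}\label{lem:moves}
A birth increases $\nu$ by $1$, a death decreases $\nu$ by $1$, and a saddle changes $\nu$ by at most $1$.
\end{lemma}

\begin{proof}
A circle with no crossings contributes one unknown and no equation. This proves the first two statements.

Let $D$ and $D'$ differ by a saddle. The colorings of $D$ that give the same color to the two strands in the disk form a subspace of dimension at least $\nu(D)-1$. This subspace injects linearly into $\Col_\zeta(D')$: keep all colors outside the disk, and give both new strands the common color. Hence $\nu(D')\ge\nu(D)-1$. By symmetry, $\nu(D)\ge\nu(D')-1$.
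\end{proof}

\section{Covering spaces and colorings}\label{sec:cover}

In this section we identify $\nu$ in terms of branched covers. No cobordism is involved.

\subsection{Cyclic covers of links}

Let $D$ be a diagram of a nonempty oriented link $L$, and let $G=\pi_1(S^3\setminus L)$. The Wirtinger presentation~\cite[Chapter 3]{Rol} of $G$ has a generator for each arc and, in the notation above, a relation $ab=ca$ for each crossing. A \emph{meridian} is a conjugate of a generator. Fix one generator $m$.

Let $N$ be the kernel of the homomorphism $G\to\Z_n$ that sends every meridian to $1$. The manifold $M_n(L)$ is formed from the corresponding cover of $S^3\setminus L$ by filling in the branch set. By van Kampen's theorem, $\pi_1(M_n(L))$ is the quotient of $N$ by the $n$th powers of the meridians. The generating deck transformation acts on first homology by $h\mapsto mhm^{-1}$. We define $\beta_1^\zeta(M_n(L),\F)$ as for knots.

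\subsection{Eigenspaces and colorings}

\begin{lemma}\label{lem:cover}
Suppose that $\zeta^n=1$.
\begin{enumerate}
\item If $\zeta\ne1$, then $\nu(D)=\beta_1^\zeta(M_n(L),\F)+1$.
\item If $\zeta=1$ and $L$ is a knot, then $\beta_1^\zeta(M_n(L),\F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A square matrix and its transpose have $\zeta$--eigenspaces of the same dimension. Thus $\beta_1^\zeta(M_n(L),\F)$ is the dimension of the space $E$ of homomorphisms $u\co N\to(\F,+)$ satisfying
\[
u(mhm^{-1})=\zeta\,u(h)\ \text{ for all }h\in N,\qquad u(\mu^n)=0\ \text{ for all meridians }\mu .
\]

For a function $x$ on the arcs, let $\rho(a)$ be the affine map $z\mapsto\zeta z+x(a)$ of $\F$. Equation~\eqref{eq:col} says exactly that $\rho(a)\circ\rho(b)=\rho(c)\circ\rho(a)$. So a coloring is the same thing as an action $\rho$ of $G$ on $\F$ by affine maps in which every meridian has slope $\zeta$.

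Each element of $G$ has the form $hm^k$ with $h\in N$ and $k\in\Z$. Given $u\in E$, set
\begin{equation}\label{eq:rho}
\rho(hm^k)(z)=\zeta^kz+u(h).
\end{equation}
This is well defined because $\zeta^n=1$ and $u(m^n)=0$. It is an action because $hm^k\cdot h'm^l=h(m^kh'm^{-k})m^{k+l}$ and $u(m^kh'm^{-k})=\zeta^ku(h')$. Every meridian lies in $Nm$, so $\rho$ is a coloring, namely $x(a)=u(am^{-1})$. Since $\rho$ determines $u$, we have a linear injection
\begin{equation}\label{eq:inj}
E\longrightarrow\{x\in\Col_\zeta(D)\mid x(m)=0\}.
\end{equation}
The target has dimension $\nu(D)-1$, since the constant functions are colorings.

Suppose that $\zeta\ne1$, and let $\rho$ be any coloring with $x(m)=0$. Each $h\in N$ has slope $1$, so it acts as translation by some $u(h)\in\F$. Conjugating this translation by $\rho(m)$ multiplies $u(h)$ by $\zeta$. A meridian $\mu$ has slope different from $1$ and so has a fixed point; hence the translation $\rho(\mu^n)$ is trivial. Thus $u\in E$, and $\rho$ is given by~\eqref{eq:rho}. The map~\eqref{eq:inj} is therefore onto, which proves the first statement.

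If $\zeta=1$, then $m$ acts trivially in~\eqref{eq:rho}. The group of a knot is generated by the conjugates of $m$, so the whole action is trivial and $u=0$. This proves the second statement.
\end{proof}

\section{Critical point bounds from cyclic branched covers}\label{sec:main}

We now add up the contributions of the critical points.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a cobordism from $K_1$ to $K_0$. For every $n\ge1$, every field $\F$, and every $\zeta\in\F$ with $\zeta^n=1$,
\[
c_0(\Sigma)\ge\frac{\beta_1^\zeta(M_n(K_1),\F)-\beta_1^\zeta(M_n(K_0),\F)}{2}-g(\Sigma).
\]
\end{theorem}

Before the proof, we recall the standard description of $\Sigma$ by cross-sections~\cite{Fox62,CS}. After a small perturbation that preserves each $c_i$, the critical points lie at distinct heights. At a regular height $s$, the surface meets $S^3\times\{s\}$ in an oriented link $L_s$. This link is nonempty because $\Sigma$ is connected and meets both ends. As $s$ rises from $0$ to $1$, the link moves by an isotopy between critical heights. The links just below and just above a critical point of index $0$, $1$, or $2$ have diagrams that differ by a birth, a saddle, or a death, respectively.

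\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\zeta=1$, both Betti numbers vanish by Lemma~\ref{lem:cover} and there is nothing to prove. Suppose that $\zeta\ne1$. By Lemmas~\ref{lem:moves} and~\ref{lem:cover}, the number $\beta_1^\zeta(M_n(L_s),\F)$ rises by $1$ at each minimum, rises by at most $1$ at each saddle, and falls by $1$ at each maximum. Hence
\[
\beta_1^\zeta(M_n(K_1),\F)-\beta_1^\zeta(M_n(K_0),\F)\le c_0+c_1-c_2 .
\]
Since $c_0-c_1+c_2=\chi(\Sigma)=-2g(\Sigma)$, the right side equals $2c_0+2g(\Sigma)$.
\end{proof}

The proof also shows when the bound is attained: for $\zeta\ne1$, equality holds if and only if every saddle increases $\nu$. As in~\cite[Corollary 5.4]{Liv}, the theorem gives a bound in terms of ordinary Betti numbers.

\begin{corollary}
If $n\ge2$ and $\F$ contains $n$ distinct $n$th roots of unity, then every cobordism $\Sigma$ from $K_1$ to $K_0$ satisfies
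\[
c_0(\Sigma)\ge\frac{\beta_1(M_n(K_1),\F)-\beta_1(M_n(K_0),\F)}{2(n-1)}-g(\Sigma).
\]
\end{corollary}

\begin{proof}
The deck transformation is diagonalizable over $\F$, and its $1$--eigenspace is trivial. Average Theorem~\ref{thm:main} over the other $n-1$ roots of unity.
\end{proof}

\begin{example}
Take $n=2$, $\F=\F_3$, and $\zeta=-1$, so that colorings are Fox $3$--colorings. The square knot has $27$ of these, so it has $\nu=3$. It is obtained from the unknot by one birth and one saddle, and along this concordance $\nu$ takes the values $1,2,3$. The saddle increases $\nu$, and the bound $c_0\ge1$ is attained.
\end{example}

\section{Critical point bounds from the Alexander module}\label{sec:alex}

Lemma~\ref{lem:moves} does not require $\zeta$ to be a root of unity, so the argument also applies to the infinite cyclic cover $M_\infty(K)$ of $S^3\setminus K$. Let $\Lambda=\Q[t,t^{-1}]$. For a knot $K$, the Alexander module $H_1(M_\infty(K),\Q)$ is a finitely generated torsion $\Lambda$--module. Let $r(K)$ be its minimal number of generators. For an irreducible $f\in\Lambda$, let $r_f(K)$ be the minimal number of generators of its $f$--primary summand.

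\begin{theorem}
Let $\Sigma$ be a cobordism from $K_1$ to $K_0$. For every irreducible $f\in\Lambda$,
\[
c_0(\Sigma)\ge\frac{r_f(K_1)-r_f(K_0)}{2}-g(\Sigma).
\]
The same inequality holds with $r$ in place of $r_f$.
\end{theorem}

\begin{proof}
Let $\F=\Lambda/(f)$ and let $\zeta$ be the class of $t$. In the proof of the first statement of Lemma~\ref{lem:cover}, replace $\Z_n$ by $\Z$ and omit the conditions on $n$th powers. The expression $hm^k$ is now unique, and the hypotheses $\zeta^n=1$ and $\zeta\neq1$ are no longer used. For every diagram $D$ of a nonempty oriented link $L$, we obtain
\[
\nu(D)=1+\dim_\F\Hom_\Lambda\big(H_1(M_\infty(L),\Q),\F\big).
\]
For a knot $K$, the right side is $1+r_f(K)$. The count in the proof of Theorem~\ref{thm:main} now gives the first inequality. For the second, note that $r=\max_f r_f$, and choose $f$ with $r_f(K_1)=r(K_1)$.
\end{proof}

\end{document}
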